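\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathfrak G}
\newcommand{\A}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\KTp}{KTp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Grothendieck polynomials as residues, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi and Szenes expressed the double stable Grothendieck polynomials as iterated residues. We derive their formula directly from the divided difference recursion, by a short induction in which each residue adds one row to the partition. The proof uses no tableaux, determinants, symmetrization formulas or supersymmetry.

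We also give a short proof of their application. Both Grothendieck expansions of the K-theoretic Thom polynomial of $\A_2$ singularities, and the alternation of their signs, follow from one identity of rational functions.
\end{abstract}

\maketitle

\section{Introduction}

The K-theory classes of Schubert varieties are represented by the {\em Grothendieck polynomials} of Lascoux and Sch\"utzenberger \cite{LS}. Their {\em double stable} versions \cite{FK,B1} are the natural building blocks for the classes of other degeneracy loci, such as quiver loci \cite{B2} and singularity loci of maps. Push-forwards in K-theory can be calculated by residues, so it is useful to have these building blocks in residue form too. Such a form was found by Rim\'anyi and Szenes \cite{RS}. The purpose of this paper is to give a simpler proof of their theorem, and of its application to Thom polynomials.

\subsection{The residue formula}

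Write $\Res_{z=0,\infty}$ for the sum of the residues at $0$ and at $\infty$. The theorem in question, \cite[Theorem 4.5]{RS}, says that for every $I\in\Z^r$ and all $a,b\ge0$
\begin{multline}\label{eq:main}
G_I(\alpha_1,\ldots,\alpha_a;\beta_1,\ldots,\beta_b)=\\
\Res_{z_1=0,\infty}\cdots\Res_{z_r=0,\infty}\
\prod_{i>j}\Big(1-\frac{z_i}{z_j}\Big)
\prod_{j=1}^r (1-z_j)^{I_j-j+a-b}\,
\frac{\prod_{i=1}^b(1-\beta_iz_j)}{\prod_{i=1}^a(1-\alpha_iz_j)}\,\frac{dz_j}{z_j}.
\end{multline}
The original proof reduces to $\beta_i=1$ by the supersymmetry theorem of Fomin and Kirillov. It then shows separately that the two sides vanish when there are few variables, and otherwise matches a sum over poles with a symmetrization formula for $G_\lambda$.

We need none of these steps. The idea is to keep the $\beta$ variables and to work {\em before} passing to the stable limit. The first row of a partition corresponds to the largest entry of its Grassmannian permutation. If this entry is moved to the front, it splits off as a factor, which Cauchy's formula writes as a residue with kernel $1/(1-\alpha_1z)$. Each divided difference that moves the entry back adds one pole to the kernel. This is the whole induction (Proposition \ref{prop:finite}), and the stable limit is then a substitution.

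The ingredients have a history. Proposition \ref{prop:finite} is a residue counterpart of the determinantal formula of Hudson, Ikeda, Matsumura and Naruse \cite{HIMN}, which was proved geometrically (see also \cite{An}). Matsumura \cite{M1} proved that formula algebraically, starting from the bialternant formula. The closest argument to ours is Matsumura's treatment \cite{M2} of flagged Grothendieck polynomials, which follows Wachs \cite{W} and has a factorial version \cite{MS}. Forms of both lemmas of our Section \ref{sec:two}, in one set of variables, occur in \cite{M2}, inside inductions on flagged tableaux, determinants and vexillary permutations. Adding a row by extracting a coefficient is also the mechanism of Bernstein's operators \cite[I.5, Example 29]{Mac} and of Gysin formulas for towers of projective bundles \cite{DP}. Our contribution is to apply the two lemmas directly to the integrand, where they suffice by themselves. To pass from partitions to integer sequences we exchange two variables, as in \cite{RS,AR}.

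\subsection{The Thom polynomial of $\A_2$}

Rim\'anyi and Szenes used \eqref{eq:main} to expand the K-theoretic Thom polynomial $\KTp_{\A_2}^{a\to a+l}$ in two ways, called {\em stable} and {\em minimal}, and proved that the signs alternate in both \cite[Theorems 8.2, 8.4, 9.1]{RS}. They first find the stable expansion, using a Taylor remainder given by binomial sums. They then resum it, and treat the signs of the resummed coefficients separately.

In Sections \ref{sec:A2} and \ref{sec:signs} we go in the opposite order. A finite geometric series yields the minimal expansion at once, and shows that its coefficients are those of the $l+2$ polynomials
\[
x^k(1-x)^2(2-x)^k\quad(0\le k\le l),\qquad x^{l+1}(2-x)^{l+1}.
\]
The stable expansion and the signs can be read off from this list. The way we cut off the series is the one used for products of Grothendieck polynomials in \cite[\S4.3]{RS} and \cite{AR}, with $z_1^2$ in place of $z_1$.

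\section{Definitions}\label{sec:def}

We use the conventions of \cite{RS}, and write permutations as lists of their values. Put
\[
A_m(z)=\prod_{i=1}^m(1-\alpha_iz),\qquad B_m(z)=\prod_{i=1}^m(1-\beta_iz).
\]

\subsection{Permutations}

Let $s_i$ exchange $\alpha_i$ and $\alpha_{i+1}$, and let
\[
\pi_i f=\frac{\alpha_if-\alpha_{i+1}\,s_if}{\alpha_i-\alpha_{i+1}}.
\]
This operator commutes with multiplication by $s_i$-invariant functions, and
\begin{equation}\label{eq:pi}
\pi_i(1)=1,\qquad \pi_i(\alpha_{i+1})=\pi_i(1/\alpha_i)=0.
\end{equation}
The {\em double Grothendieck polynomials} $\G_w$, $w\in S_n$, are defined by
\begin{equation}\label{eq:rec}
\G_{[n,\ldots,2,1]}=\prod_{j=1}^{n}B_{n-j}(1/\alpha_j),\qquad
\G_w=\pi_i\G_{ws_i}\quad\text{if } w(i)<w(i+1),
\end{equation}
where $ws_i$ is $w$ with the entries in positions $i$ and $i+1$ exchanged. As usual, $\G_w$ does not depend on the choice of $n$. (By \eqref{eq:pi}, applying $\pi_1,\ldots,\pi_{n-1}$ in turn to the product in \eqref{eq:rec} deletes one factor $1-\beta_{n-i}/\alpha_i$ at a time, and leaves the product for $n-1$.) In particular, the identity permutation has $\G_w=1$.

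\subsection{Partitions}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_r>0)$ and $m\ge r$, and set $\lambda_j=0$ for $j>r$. The {\em Grassmannian permutation} $w_{\lambda,m}$ begins with
\[
\lambda_m+1,\ \lambda_{m-1}+2,\ \ldots,\ \lambda_1+m
\]
and continues with the remaining values in increasing order. Raising $m$ by one shifts this permutation and puts a fixed point in front of it. The {\em double stable Grothendieck polynomial} is the stable value
\begin{equation}\label{eq:stable}
G_\lambda(\alpha_1,\ldots,\alpha_a;\beta_1,\ldots,\beta_b)
=\G_{w_{\lambda,m}}\Big|_{\alpha_i=1\ (i>a),\ \ \beta_i=1\ (i>b)}\qquad(m\gg0).
\end{equation}
Our proof will show in passing that the right hand side does stabilize.

\subsection{Integer sequences}

For other sequences, $G_I$ is defined by the {\em straightening laws}
\begin{align}
G_{I,p,q,J}&=\sum_{k=p+1}^{q}G_{I,q,k,J}-\sum_{k=p+1}^{q-1}G_{I,q-1,k,J}&&(p<q),\label{eq:law1}\\
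G_{I,p}&=G_I&&(p\le0).\label{eq:law2}
\end{align}
The first law replaces a sequence by lexicographically larger ones with entries in the same range. Hence it leads in finitely many steps to weakly decreasing sequences, and the second law turns these into partitions.

\section{Two consequences of the recursion}\label{sec:two}

\begin{lemma}\label{lem:pole}
If $F$ is symmetric in $\alpha_1,\ldots,\alpha_m$, then
\[
\pi_{m-1}\cdots\pi_1\frac{F}{1-\alpha_1z}=\frac{F}{A_m(z)}.
\]
\end{lemma}

\begin{proof}
For $i<m$, write $F/A_i(z)=(1-\alpha_{i+1}z)\cdot F/A_{i+1}(z)$. The second factor is $s_i$-invariant, and $\pi_i$ sends the first to $1$.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $w\in S_n$ with $n\ge2$ and $w(m)=n$, and let $v\in S_{n-1}$ be obtained by deleting the entry $n$. Then
\[
\G_w=\pi_{m-1}\cdots\pi_1\Big(B_{n-1}(1/\alpha_1)\,\G_v(\alpha_2,\alpha_3,\ldots;\beta)\Big).
\]
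\end{lemma}

\begin{proof}
First let $m=1$. For $v=[n-1,\ldots,1]$ the claim is the product formula in \eqref{eq:rec}. It follows for every $v$ by applying $\pi_2,\ldots,\pi_{n-1}$, which do not involve $\alpha_1$. For $m>1$, note that moving the entry $n$ from position $i$ to position $i+1$ has the effect of applying $\pi_i$.
\end{proof}

\section{The residue form}\label{sec:res}

For a rational function $F(z_1,\ldots,z_r)$ we abbreviate
\[
\langle F\rangle=\Res_{z_1=0,\infty}\cdots\Res_{z_r=0,\infty}F\,\prod_{j=1}^r\frac{dz_j}{z_j},
\qquad\text{and we put}\quad \Delta=\prod_{r\ge i>j\ge1}\Big(1-\frac{z_i}{z_j}\Big).
\]
In one variable, $\langle F\rangle$ is the constant term of the expansion of $F$ at $0$ minus the constant term of its expansion at $\infty$. The Residue Theorem gives Cauchy's formula
\begin{equation}\label{eq:cauchy}
\Big\langle\frac{f(z)}{1-\alpha z}\Big\rangle=f(1/\alpha)\qquad\text{for a Laurent polynomial } f.
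\end{equation}

In this section all denominators are products of factors $z_j$, $1-z_j$ and $1-\alpha_iz_j$. Thus every integrand is a finite sum of products of one-variable functions, so the residues may be taken in any order and the $z_j$ may be permuted. Also, the expansions have coefficients in $\Z[\alpha_i^{\pm1},\beta_i]$. Therefore $\langle\ \rangle$ commutes with the operators $\pi_i$ and with setting some of the $\alpha_i,\beta_i$ equal to $1$.

\subsection{The theorem}

\begin{definition}
Fix $a,b\ge0$. For $I\in\Z^r$ let
\[
g_I=\Big\langle\Delta\prod_{j=1}^r(1-z_j)^{I_j-j}M(z_j)\Big\rangle,
\qquad\text{where}\quad M(z)=(1-z)^{a-b}\,\frac{B_b(z)}{A_a(z)}.
\]
\end{definition}

This is the right hand side of \eqref{eq:main}. For $r=0$ it is $1$.

\begin{theorem}[Rim\'anyi--Szenes]\label{thm:main}
We have $G_I(\alpha_1,\ldots,\alpha_a;\beta_1,\ldots,\beta_b)=g_I$ for all $a,b\geq0$ and all integer sequences $I$.
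\end{theorem}

The proof has two parts: a formula that holds before stabilization, and a check of the straightening laws.

\begin{proposition}\label{prop:finite}
If $\lambda$ has $r$ positive parts and $m\ge r$, then
\[
\G_{w_{\lambda,m}}=\Big\langle\Delta\prod_{j=1}^r\frac{B_{\lambda_j+m-j}(z_j)}{A_m(z_j)}\Big\rangle.
\]
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$ both sides are $1$. For $r>0$ we may view $w_{\lambda,m}$ in $S_n$ with $n=\lambda_1+m$. The entry $n$ is in position $m$, and deleting it leaves $v=w_{(\lambda_2,\ldots,\lambda_r),\,m-1}$. Consider
\[
F=\Delta\cdot B_{n-1}(z_1)\prod_{j=2}^r\frac{B_{\lambda_j+m-j}(z_j)}{A_m(z_j)},
\]
which is a Laurent polynomial in $z_1$ and is symmetric in $\alpha_1,\ldots,\alpha_m$. At $z_1=1/\alpha_1$, the factor $1-z_j/z_1$ of $\Delta$ cancels the factor $1-\alpha_1z_j$ of $A_m(z_j)$. What remains is $B_{n-1}(1/\alpha_1)$ times the integrand for $v$, written in the variables $z_2,\ldots,z_r$ and $\alpha_2,\ldots,\alpha_m$. So \eqref{eq:cauchy} and the induction hypothesis give
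\[
B_{n-1}(1/\alpha_1)\,\G_v(\alpha_2,\alpha_3,\ldots;\beta)=\Big\langle\frac{F}{1-\alpha_1z_1}\Big\rangle.
\]
Apply $\pi_{m-1}\cdots\pi_1$. The left side becomes $\G_{w_{\lambda,m}}$ by Lemma \ref{lem:delete}, and the right side becomes $\langle F/A_m(z_1)\rangle$ by Lemma \ref{lem:pole}.
\end{proof}

\begin{lemma}\label{lem:laws}
The $g_I$ satisfy \eqref{eq:law1} and \eqref{eq:law2}.
\end{lemma}

\begin{proof}
For \eqref{eq:law1}, let $p,q$ stand in positions $j,j+1$, and put $s=1-z_j$, $t=1-z_{j+1}$. We have $1-z_{j+1}/z_j=(1-t)(z_{j+1}^{-1}-z_j^{-1})$, and the rest of $\Delta$ is symmetric in $z_j,z_{j+1}$. Hence
\[
g_{I,p,q,J}=\big\langle s^p(t^{q-1}-t^q)\,H\big\rangle,
\]
where $H$ is antisymmetric in $z_j,z_{j+1}$ and independent of $p,q$. The two sums in \eqref{eq:law1} now telescope. The difference of the two sides is $\langle EH\rangle$, with
\begin{align*}
E&=s^p(t^{q-1}-t^q)-s^q(t^p-t^q)+s^{q-1}(t^p-t^{q-1})\\
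&=(s^pt^{q-1}+s^{q-1}t^p)-(s^pt^q+s^qt^p)+(st)^q-(st)^{q-1}.
\end{align*}
Since $E$ is symmetric, exchanging $z_j$ and $z_{j+1}$ shows that $\langle EH\rangle=0$.

For \eqref{eq:law2}, let $p$ stand in position $r$. The integrand of $g_{I,p}$ is that of $g_I$ multiplied by
\[
(1-z_r)^{p-r}M(z_r)\prod_{j<r}(1-z_r/z_j).
\]
This factor equals $1$ at $z_r=0$. It is $O(z_r^{p-1})$ at infinity, and so vanishes there when $p\le0$. Taking the residues in $z_r$ therefore just removes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:laws} it is enough to treat a partition $\lambda$ with $r$ positive parts. For any $m\ge r+\max(a,b)$, the substitution in \eqref{eq:stable} turns $B_{\lambda_j+m-j}(z)/A_m(z)$ into
\[
\frac{B_b(z)\,(1-z)^{\lambda_j+m-j-b}}{A_a(z)\,(1-z)^{m-a}}=(1-z)^{\lambda_j-j}M(z).
\]
Thus it turns the formula of Proposition \ref{prop:finite} into $G_\lambda=g_\lambda$.
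\end{proof}

\begin{remark}
The supersymmetry of $G_I$ is now a corollary. Indeed, $M$ is symmetric in each set of variables, and when $\alpha_a=\beta_b$ these two variables cancel from it.
\end{remark}

\section{$\A_2$ singularities}\label{sec:A2}

Let $1\le a\le b$ and $l=b-a$. Let $J$ be the space of $2$-jets of maps $(\C^a,0)\to(\C^b,0)$, and let $\eta\subset J$ be the closure of the set of jets with local algebra $\A_2=\C[x]/(x^3)$. The diagonal torus $T$ of $\mathrm{GL}_a\times\mathrm{GL}_b$ acts on $J$. Following \cite{RS}, the {\em K-theoretic Thom polynomial} $\KTp_{\A_2}^{a\to b}\in K_T(J)=K_T(\mathrm{pt})$ is the push-forward of $[\calO_Y]$, where $Y\to\eta$ is any equivariant resolution.

We denote by $\alpha_i$ and $\beta_j$ the characters of $T$ on the {\em duals} of $\C^a$ and $\C^b$. These are the inverses of the characters so named in \cite{RS}. With this convention $G_I$ always stands for $G_I(\alpha_1,\ldots,\alpha_a;\beta_1,\ldots,\beta_b)$.

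\subsection{The model and its residue formula}

The resolution below is that of \cite{BS,Ka}, and the resulting formula is \cite[Theorem 8.1]{RS}. We include the argument to keep the paper self-contained.

A jet is a pair of linear maps $h_1:\C^a\to\C^b$ and $h_2:\Sym^2\C^a\to\C^b$. Its local algebra is $\A_2$ exactly when $\ker h_1$ is a line and some curve $vx+v'x^2$ with $v\ne0$ is mapped to zero modulo $x^3$. The last condition reads $h_1(v)=0$ and $h_2(v^2)+h_1(v')=0$.

Let $S$ be the tautological line bundle on $\PP(\C^a)$, and let $D$ be the one on the projective bundle $P=\PP(S^{\otimes2}\oplus\C^a/S)$ over $\PP(\C^a)$. Define $Y\subset P\times J$ by the successive conditions
\[
h_1|_S=0,\qquad (h_2\oplus h_1)|_D=0.
\]
Then $Y$ is a subbundle of the trivial bundle $P\times J$, and the quotient has the class of $\Hom(S\oplus D,\C^b)$. In particular $Y$ is smooth, irreducible and proper over $J$. On the nonempty open subset of $Y$ where $h_1$ has rank $a-1$, we must have $S=\ker h_1$ and $D=\ker(h_2\oplus h_1)$, and $D$ is not contained in $\C^a/S$. So this subset maps bijectively onto the set of $\A_2$ jets, and $Y\to\eta$ is a resolution. By the Koszul complex, $\KTp_{\A_2}^{a\to b}$ is the push-forward from $P$ to a point of $B_b(S)B_b(D)$.

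Let $W$ be a bundle of rank $e$, let $L$ be the tautological line bundle on $\PP(W)$, and let $f$ be a Laurent polynomial. The push-forward of $f(L)$ to the base is
\begin{equation}\label{eq:push}
\Big\langle\frac{f(z)}{\sum_i(-z)^i[\Lambda^iW^*]}\Big\rangle.
\end{equation}
Indeed, for $f=z^{-n}$ the residues at $0$ and $\infty$ are $[\Sym^nW^*]$ and $(-1)^{e-1}[\det W\otimes\Sym^{-n-e}W]$, negative symmetric powers being zero. Their sum is the alternating sum of the direct images of $\calO(n)$ \cite[Exercise III.8.4]{Ha}.

For $W=S^{\otimes2}\oplus\C^a/S$ the denominator in \eqref{eq:push} is $(1-z/S^2)A_a(z)/(1-z/S)$, and for $W=\C^a$ it is $A_a(z)$. Pushing forward in two steps, we obtain
\begin{equation}\label{eq:ktp}
\KTp_{\A_2}^{a\to b}=\Big\langle\frac{\Omega}{1-z_2/z_1^2}\Big\rangle,
\qquad
\Omega=\Big(1-\frac{z_2}{z_1}\Big)\frac{B_b(z_1)B_b(z_2)}{A_a(z_1)A_a(z_2)}.
\end{equation}
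Here the residues in $z_2$ are taken first.

\subsection{The two expansions}

Put $x=1-z_1$, $y=1-z_2$ and $u=1-z_1^2=x(2-x)$, and expand
\[
f=\frac1{1-z_2/z_1^2}=\frac{1-u}{y-u}=\sum_{k\ge0}\frac{(1-u)u^k}{y^{k+1}}=\sum_{r,s}d_{r,s}\,x^ry^s.
\]
Note that $d_{r,s}=0$ unless $s<0$ and $-r-1\le s\le-r/2$. For $-l-2\le s\le-1$ define
\[
D_{r,s,l}=d_{r,s}\quad\text{if } s>-l-2,\qquad D_{r,-l-2,l}=\sum_{t\le-l-2}d_{r,t}.
\]

\begin{theorem}[Rim\'anyi--Szenes]\label{thm:A2}
For every $N\ge2l+2$,
\[
\KTp_{\A_2}^{a\to b}
=\sum_{r=0}^{2l+2}\ \sum_{s=-l-2}^{-1}D_{r,s,l}\,G_{r+l+1,s+l+2}
=\sum_{r=0}^{N}\sum_{s}d_{r,s}\,G_{r+l+1,s+l+2}.
\]
\end{theorem}

The first sum is the minimal expansion; all of its indices are partitions. The second is the stable expansion; its coefficients do not depend on $l$.

\begin{proof}
In $\Z[[x]]$ we have $\sum_{k>l}(1-u)u^k=u^{l+1}$. Hence
\begin{equation}\label{eq:D}
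\sum_{r,s}D_{r,s,l}\,x^ry^s=\sum_{k=0}^{l}\frac{(1-u)u^k}{y^{k+1}}+\frac{u^{l+1}}{y^{l+2}},
\end{equation}
which is a polynomial of degree at most $2l+2$ in $x$. Call it $f_l$. Iterating the relation $f=(1-u)/y+(u/y)f$ a total of $l+2$ times gives
\[
f=f_l+\Big(\frac uy\Big)^{l+2}(f-1),\qquad\text{where}\quad f-1=\frac{z_2}{z_1^2-z_2}.
\]
The product $(f-f_l)\Omega$ vanishes at $z_2=0$. It vanishes at $z_2=\infty$ as well, because $\Omega=O(z_2^{l+1})$. So \eqref{eq:ktp} equals $\langle f_l\,\Omega\rangle$. Theorem \ref{thm:main} says that $\langle x^ry^s\Omega\rangle=G_{r+l+1,s+l+2}$, and the first equality follows.

In the second sum, fix $r$. By \eqref{eq:law2}, the terms with $s\le-l-2$ combine into $D_{r,-l-2,l}\,G_{r+l+1,0}$. As $D_{r,s,l}=0$ for $r>2l+2$, the two sums agree.
\end{proof}

\begin{example}
For $l=1$, the numerators in \eqref{eq:D} are $1-2x+x^2$, then $2x-5x^2+4x^3-x^4$, and finally $4x^2-4x^3+x^4$. Thus
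\begin{align*}
\KTp_{\A_2}^{a\to a+1}={}&(G_{2,2}-2G_{3,2}+G_{4,2})+(2G_{3,1}-5G_{4,1}+4G_{5,1}-G_{6,1})\\
&+(4G_4-4G_5+G_6).
\end{align*}
\end{example}

\section{Signs}\label{sec:signs}

\begin{theorem}[Rim\'anyi--Szenes]
In both expansions of Theorem \ref{thm:A2}, every nonzero coefficient of $G_{p,q}$ has sign $(-1)^{p+q}$.
\end{theorem}

\begin{proof}
Put $k=-s-1$. By the definition of $d_{r,s}$ and by \eqref{eq:D}, each of the numbers $d_{r,s}$ and $D_{r,s,l}$ is the coefficient of $x^r$ in $x^k(1-x)^2(2-x)^k$ or in $x^k(2-x)^k$. If nonzero, it has sign $(-1)^{r-k}$. Finally, $p+q=r+s+2l+3\equiv r-k\pmod 2$.
\end{proof}

\end{document}
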